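\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{question}[lemma]{Question}

\newcommand{\rest}{\upharpoonright}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\non}{non}
\def\cA{{\mathcal A}} \def\cB{{\mathcal B}} \def\cH{{\mathcal H}}
\def\cI{{\mathcal I}} \def\cM{{\mathcal M}}
\def\bP{{\mathbb P}} \def\bQ{{\mathbb Q}}

\title{Small MAD families whose hyperspaces are not pseudocompact}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that consistently some MAD family of size $\omega_1$ has a non-pseudocompact Vietoris hyperspace, while in the Cohen and random models there is no such family. This settles a problem of Rodrigues and Tomita. The members of our family can be joined in pairs so that the hyperspace becomes pseudocompact. Hence pseudocompactness of the hyperspace is not determined by the ideal that the family generates, and it does not imply $p$-pseudocompactness for any $p$, which answers a question of Corral and Rodrigues. The construction works at every regular uncountable $\kappa$, together with $\mathfrak p=\mathfrak a=\kappa$ and $\mathfrak c=\kappa^+$.
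\end{abstract}

\maketitle

\section{Introduction}

The \emph{Vietoris hyperspace} $\exp(X)$ of a $T_1$ space $X$ consists of the nonempty closed subsets of $X$. Its topology is generated by the sets
$$U^+=\{F:F\subseteq U\}\quad\text{and}\quad U^-=\{F:F\cap U\neq\emptyset\},$$
where $U\subseteq X$ is open. It is compact exactly when $X$ is. A space is \emph{pseudocompact} if all its continuous real functions are bounded, and J.~Ginsburg \cite{Gin} asked which spaces have a pseudocompact hyperspace.

Ginsburg also gave a sufficient condition. Let $p$ belong to the set $\omega^*$ of free ultrafilters on $\omega$. A point $x$ is a \emph{$p$-limit point} of a sequence $(U_n:n\in\omega)$ of sets if $\{n:U_n\cap O\neq\emptyset\}\in p$ for each neighborhood $O$ of $x$. A space is \emph{$p$-pseudocompact} if every sequence of nonempty open sets has a $p$-limit point. If a Tychonoff space is $p$-pseudocompact, then its hyperspace is $p$-pseudocompact and so pseudocompact \cite[Theorem 2.4]{Gin}. Following \cite{GF}, a space is \emph{$(\kappa,\omega^*)$-pseudocompact} if for any $\kappa$ sequences of nonempty open sets there is one $p\in\omega^*$ for which they all have $p$-limit points.

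Much of the work on Ginsburg's problem concerns Isbell--Mr\'owka spaces. An infinite family $\cA\subseteq[\omega]^\omega$ is \emph{almost disjoint} if distinct members have finite intersection, and it is \emph{MAD} if it is maximal with this property. We write $\cI(\cA)$ for the ideal generated by $\cA$ and the finite sets, and $\cI^+(\cA)$ for its complement. In the space $\Psi(\cA)=\omega\cup\cA$ the integers are isolated, and the sets $\{a\}\cup(a\setminus m)$, for $m\in\omega$, form a base at $a\in\cA$. We call $\cA$ \emph{pseudocompact} if $\exp(\Psi(\cA))$ is pseudocompact. Such a family is necessarily MAD.

Hru\v s\'ak, Hern\'andez-Hern\'andez and Mart\'inez-Ruiz \cite{HHM} showed that all MAD families are pseudocompact if $\mathfrak p=\mathfrak c$, and that some are not if $\mathfrak h<\mathfrak c$. Small families seemed to behave better. Rodrigues and Tomita \cite{RT} produced pseudocompact MAD families of size $\omega_1<\mathfrak c$. Corral and Rodrigues proved that every MAD family of size less than $\mathfrak s$ is pseudocompact \cite{CRfin}, and obtained one of size $\omega_1$ from $\diamondsuit(\mathfrak b)$ \cite{CR}. The following is Problem 2 of \cite{RT}.

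\begin{question}\label{qsmall}
Must a MAD family of the least possible size be pseudocompact? In particular, must a MAD family of size $\omega_1$ be pseudocompact?
\end{question}

The closest earlier result is due to Guzm\'an, Hru\v s\'ak, Rodrigues, Todor\v cevi\'c and Tomita \cite{GHRTT}, who gave a consistent example of a non-pseudocompact MAD family of size $\omega_2<\mathfrak c$. The case of $\omega_1$ is recorded as open in \cite[Section 3]{CR}. That paper ends with two further questions. The first asks whether Ginsburg's sufficient condition characterizes the pseudocompact MAD families.

\begin{question}\label{qp}
Given a pseudocompact MAD family $\cA$, is there $p\in\omega^*$ such that $\Psi(\cA)$ is $p$-pseudocompact?
\end{question}

\begin{question}\label{qk}
What is the least $\lambda$ such that a MAD family $\cA$ is pseudocompact whenever $\Psi(\cA)$ is $(\lambda,\omega^*)$-pseudocompact?
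\end{question}

It is shown in \cite{CR} that this $\lambda$ is at most $\mathfrak c$. Our main result bears on all three questions.

\begin{theorem}\label{main}
Assume \textsf{GCH} and let $\kappa$ be a regular uncountable cardinal. There is a ccc extension satisfying $\mathsf{MA}_{<\kappa}$, $\mathfrak a=\kappa$ and $\cov(\cM)=\mathfrak c=\kappa^+$, in which there are MAD families $\cA$ and $\cA'$ of size $\kappa$ such that:
\begin{enumerate}[label=(\alph*)]
\item $\cA$ is not pseudocompact;
\item $\cA'$ is pseudocompact;
\item $\cA'$ is obtained by joining the members of $\cA$ in pairs, so $\cI(\cA)=\cI(\cA')$;
\item both $\Psi(\cA)$ and $\Psi(\cA')$ are $(\kappa,\omega^*)$-pseudocompact, and neither is $p$-pseudocompact for any $p\in\omega^*$.
\end{enumerate}
\end{theorem}

Thus the answers to Questions \ref{qsmall} and \ref{qp} are consistently negative, and the bound $\mathfrak c$ in Question \ref{qk} is attained for arbitrarily large values of the continuum. Moreover, no property of the ideal $\cI(\cA)$ can be shown in \textsf{ZFC} to characterize the pseudocompact MAD families.

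In the other direction, we prove that in the Cohen and random models \emph{every} MAD family of size $\omega_1$ is pseudocompact (Theorem \ref{cohen}). Particular examples in these models were known from \cite{RT,CRfin}. So Question \ref{qsmall} remains undecided even when the cardinals of Cicho\'n's diagram are given their values in the Cohen model.

We do not settle the main problem of \cite{HHM}, whether a pseudocompact MAD family exists in \textsf{ZFC}. Rodrigues and Ynone \cite{RY} recently proved that under $\mathfrak b=\mathfrak c$ every almost disjoint family of size less than $\mathfrak c$ extends to a pseudocompact one. Theorem \ref{main} shows that their hypothesis cannot be replaced by $\cov(\cM)=\mathfrak c$, even when $\mathfrak c=\omega_2$.

Section 2 constructs the model and proves (a). Section 3 treats the Cohen and random models, and Section 4 proves (b)--(d). We follow \cite{Bla} for cardinal invariants and \cite{Kun} for forcing.

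\section{A model with a small non-pseudocompact MAD family}

A \emph{fin-sequence} is a sequence $C=(C_n:n\in\omega)$ of pairwise disjoint nonempty finite subsets of $\omega$. A \emph{selector} of $C$ is an element of $\prod_nC_n$. For $a\subseteq\omega$ and a finite $F\subseteq\mathcal P(\omega)$ put
$$\pi_C(a)=\{n:a\cap C_n\neq\emptyset\},\qquad J_C(F)=\bigcap_{a\in F}\pi_C(a),$$
with $J_C(\emptyset)=\omega$. We call a family $\cB$ \emph{$C$-centered} if $J_C(F)$ is infinite for every finite $F\subseteq\cB$.

\begin{lemma}\label{criterion}
An almost disjoint family $\cA$ is pseudocompact if and only if every fin-sequence has an accumulation point in $\exp(\Psi(\cA))$. The accumulation points of a fin-sequence $C$ are exactly the nonempty sets $\cB\subseteq\cA$ such that
\begin{enumerate}[label=(\roman*)]
\item $\cB$ is $C$-centered, and
\item for every finite $F\subseteq\cB$ and every selector $f$ of $C$, the set $f[J_C(F)]$ has infinite intersection with some member of $\cB$.
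\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion is \cite[Proposition 2.1]{RT}. By \cite[Lemma 2.2]{GHRTT} (see also \cite[Section 2]{RY}), the accumulation points of $C$ are the nonempty $\cB\subseteq\cA$ with the following property: if $F\subseteq\cB$ is finite and $X\subseteq\omega$ almost contains every member of $\cB$, then $C_n\subseteq X$ for infinitely many $n\in J_C(F)$.

Taking $X=\omega$ gives (i). If $F$ and $f$ violate (ii), then $X=\omega\setminus f[J_C(F)]$ violates the property. Conversely, suppose that $F$ and $X$ violate the property. Choose a selector $f$ with $f(n)\notin X$ whenever $C_n\not\subseteq X$. Then $f[J_C(F)]\cap X$ is finite, so (ii) fails.
\end{proof}

The counterexample in \cite{HHM} uses a base tree to keep all $C$-centered subfamilies small. This cannot work at $\omega_1$, because a $\subseteq^*$-decreasing sequence of infinite sets can always be continued through the countable ordinals. We instead arrange the family in uncountable rows, so that a $C$-centered subfamily takes at most one member from each row. By the countable chain condition, such a subfamily is covered by a ground model set with countably many members in each row. For each of these ground model sets we add, in advance, a selector that avoids it. No selector avoids a whole row, and this leaves enough room for maximality.

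Fix a ground model $V$ of \textsf{GCH} and a regular uncountable $\kappa$. In $V$, let
$$\Lambda=\{(\xi,\rho,\zeta)\in\kappa^3:\xi\neq\rho\}.$$
The \emph{row} $\Lambda_\xi$ is the set of members of $\Lambda$ with first coordinate $\xi$. The other two coordinates will matter only in Section 4. Let
$$\cH=\{H\subseteq\Lambda: H\cap\Lambda_\xi\text{ is countable for every }\xi<\kappa\}.$$
The symbol $\cH$ always denotes this set as computed in $V$, and we regard it as disjoint from $\Lambda$. Let $K=(K_n:n\in\omega)$ be the partition of $\omega$ into consecutive intervals with $|K_n|=n+1$, and write $K_{<n}=\bigcup_{m<n}K_m$.

The following poset elaborates on Hechler's forcing for adding a MAD family \cite{Hec}.

\begin{definition}\label{poset}
A condition $p\in\bP$ consists of a \emph{length} $n^p\in\omega$, a finite set $\dom p\subseteq\Lambda\cup\cH$, and
\begin{itemize}
\item for each $t\in\dom p\cap\Lambda$, a set $a^p_t\subseteq K_{<n^p}$ with at most one point in each $K_n$;
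\item for each $H\in\dom p\cap\cH$, a function $f^p_H\in\prod_{n<n^p}K_n$.
\end{itemize}
We let $q\leq p$ if $n^q\geq n^p$, $\dom q\supseteq\dom p$, and the following hold for all $s,t\in\dom p\cap\Lambda$, all $H\in\dom p\cap\cH$ and all $n\in[n^p,n^q)$:
\begin{enumerate}
\item if $s\neq t$, then $a^q_s\cap a^q_t\cap K_n=\emptyset$;
\item if $s\neq t$ lie in the same row, then at most one of $a^q_s$ and $a^q_t$ meets $K_n$;
\item if $t\in H$, then $f^q_H(n)\notin a^q_t$.
\end{enumerate}
We also require that $a^q_t\cap K_{<n^p}=a^p_t$ and $f^q_H\rest n^p=f^p_H$ for all such $t$ and $H$.
\end{definition}

Two conditions of the same length that agree on the common part of their domains are compatible, since their union extends both. By the $\Delta$-system lemma, $\bP$ is ccc. Its size is $2^\kappa=\kappa^+$.

We can add coordinates to a condition without changing its length. We can also lengthen it by adding no points to the sets $a^p_t$ and extending the functions $f^p_H$ arbitrarily. In particular the \emph{long} conditions, those with $n^p\geq|\dom p|$, are dense. Finally, if $n=n^p\geq1$ and $t\in\dom p\cap\Lambda$, we can extend $p$ by adding $\min K_n$ to $a^p_t$ alone and giving every $f^p_H$ the value $\max K_n$ at $n$.

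Let $G$ be $\bP$-generic over $V$. Let $a_t$ and $f_H$ be the unions of the corresponding coordinates of the conditions in $G$. By density, each $a_t$ is infinite, each $f_H$ is a selector of $K$, and:
\begin{enumerate}[label=(G\arabic*)]
\item $a_s\cap a_t$ is finite whenever $s\neq t$;
\item $\pi_K(a_s)\cap\pi_K(a_t)$ is finite whenever $s\neq t$ lie in the same row;
\item $a_t\cap f_H[\omega]$ is finite whenever $t\in H$.
\end{enumerate}
Put $\cA=\{a_t:t\in\Lambda\}$. This is an almost disjoint family of size $\kappa$.

\begin{proposition}\label{notpc}
In $V[G]$, and in each of its ccc extensions, $K$ has no accumulation point in $\exp(\Psi(\cA))$.
\end{proposition}

\begin{proof}
Suppose that $\cB$ is an accumulation point, and let $T=\{t:a_t\in\cB\}$. Since $\cB$ is $K$-centered, (G2) shows that $T$ has at most one member in each row. The model is a ccc extension of $V$, so for each $\xi$ a name for the member of $T\cap\Lambda_\xi$ has only countably many possible values. Hence $T\subseteq H$ for some $H\in\cH$. By (G3), the selector $f_H$ contradicts Lemma \ref{criterion}(ii) with $F=\emptyset$.
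\end{proof}

It remains to show that $\cA$ is maximal. We prove a stronger property, which will be needed again in Section 4.

\begin{definition}
Let $S\subseteq\Lambda\cup\cH$. An index $t\in\Lambda$ is \emph{fresh for $S$} if its row is disjoint from $S$ and $t\notin H$ for all $H\in S\cap\cH$.
\end{definition}

An index that is fresh for $S$ is fresh for every subset of $S$. If $|S|<\kappa$, then fewer than $\kappa$ rows meet $S$, and each of the other rows has fewer than $\kappa$ members that are not fresh for $S$.

For $S\in V$, let $\bP_S=\{p\in\bP:\dom p\subseteq S\}$, and let $p\rest S$ be the result of deleting from $p$ the coordinates outside $S$.

\begin{lemma}\label{amalgam}
Let $p\in\bP$ be long, and let $r\in\bP_S$ extend $p\rest S$. Let $k\geq0$, and suppose that
\begin{itemize}
\item $t_0,\dots,t_{k-1}\in\dom p$ are fresh for $S$ and lie in distinct rows;
\item $x_0,\dots,x_{k-1}\in K_{<n^r}\setminus K_{<n^p}$ are distinct, and none of them belongs to $a^r_s$ for any $s\in\dom p\cap S\cap\Lambda$.
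\end{itemize}
Then there is $q\leq p,r$ such that $x_i\in a^q_{t_i}$ for all $i<k$.
\end{lemma}

\begin{proof}
Let $n^q=n^r$ and $\dom q=\dom p\cup\dom r$, and let $q$ agree with $r$ on $\dom r$. The remaining coordinates are those in $\dom p\setminus S$, and they include every $t_i$. Put $a^q_{t_i}=a^p_{t_i}\cup\{x_i\}$, and put $a^q_t=a^p_t$ for the other $t\in(\dom p\cap\Lambda)\setminus S$. For $H\in(\dom p\cap\cH)\setminus S$, extend $f^p_H$ by choosing
$$f^q_H(n)\in K_n\setminus\bigcup\{a^q_t:t\in\dom p\cap\Lambda\}\qquad(n^p\leq n<n^r).$$
This is possible because $|K_n|>n^p\geq|\dom p|$ and each $a^q_t$ has at most one point in $K_n$.

We have $q\leq r$ because the lengths are equal. To see that $q\leq p$, we check clauses (1)--(3) of Definition \ref{poset}. When both coordinates involved lie in $S$, they follow from $r\leq p\rest S$. Among the sets $a^q_t$ with $t\notin S$, the only new points are the $x_i$. So the remaining cases of (1) follow from the assumption on the $x_i$. Those of (2) hold because the row of $t_i$ contains no member of $S$ and no other $t_j$. For $H\in S$, the remaining cases of (3) hold because no $t_i$ belongs to $H$. For $H\notin S$, clause (3) holds by the choice of $f^q_H$.
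\end{proof}

Restricting a common extension to $S$ shows that members of $\bP_S$ that are compatible in $\bP$ are compatible in $\bP_S$. Together with the case $k=0$ of the lemma, this shows that $\bP_S$ is a complete suborder of $\bP$. Write $G_S=G\cap\bP_S$. Since $\bP$ is ccc, every real of $V[G]$ lies in $V[G_S]$ for some countable $S\in V$.

Let $k\geq1$, and let $X$ be a set of injective $k$-tuples of integers. We call $X$ \emph{positive} if for every $Z\in\cI(\cA)$ some tuple in $X$ has no entry in $Z$. For $k=1$ this just says that $X\in\cI^+(\cA)$. Positivity is absolute between models containing $X$ and $\cA$. We say that $S\subseteq\Lambda\cup\cH$ \emph{controls} $X$ if, whenever $t_0,\dots,t_{k-1}$ are fresh for $S$ and lie in distinct rows,
$$\forall m\in\omega\ \ \exists\bar x\in X\ \ \forall i<k\ \ (x_i\in a_{t_i}\setminus m).$$
Consider the statement
\begin{equation}\tag{$\star$}
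\text{every positive set is controlled by a set of size less than $\kappa$.}
\end{equation}
A superset of a set that controls $X$ also controls $X$. As $\kappa$ is regular, $(\star)$ therefore implies that any collection of fewer than $\kappa$ positive sets is controlled by a single set of size less than $\kappa$.

\begin{lemma}\label{star}
The statement $(\star)$ holds in $V[G]$.
\end{lemma}

\begin{proof}
Let $X$ be a positive set of $k$-tuples. Fix a countable $S\in V$ and a $\bP_S$-name $\dot X$ for $X$. We claim that $S$ controls $X$. Otherwise there are $t_0,\dots,t_{k-1}$, fresh for $S$ and in distinct rows, an integer $m$, and a condition $p\in G$ forcing that no $\bar x\in\dot X$ has $x_i\in\dot a_{t_i}\setminus m$ for all $i<k$. We may assume that $p$ is long, that every $t_i$ is in $\dom p$, and that $m\subseteq K_{<n^p}$.

By positivity, some $\bar x\in X$ has no entry in
$$K_{<n^p}\cup\bigcup\{a_s:s\in\dom p\cap\Lambda\}.$$
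Choose $r\in G_S$ extending $p\rest S$ such that $r$ forces $\bar x\in\dot X$ and all entries of $\bar x$ lie in $K_{<n^r}$. Since $a^r_s\subseteq a_s$ for each $s\in\dom r\cap\Lambda$, Lemma \ref{amalgam} applies. It gives $q\leq p$ forcing that $\bar x\in\dot X$ and $x_i\in\dot a_{t_i}\setminus m$ for all $i<k$. This contradicts the choice of $p$.
\end{proof}

The next proof is the usual argument that iterations of small posets preserve hitting properties.

\begin{lemma}\label{preserve}
In $V[G]$, let $(\bQ_\alpha:\alpha\leq\gamma)$ be a finite support iteration whose iterands are forced to be ccc and of size less than $\kappa$. Then $\bQ_\gamma$ forces $(\star)$.
\end{lemma}

\begin{proof}
We use induction on $\gamma$, starting from Lemma \ref{star}. At limits of uncountable cofinality no new reals appear, so there is nothing to prove.

\textbf{Case 1:} $\gamma$ is a successor. Work in the preceding model. Let $\mathbb R$ be the last iterand, and let $\dot X$ be an $\mathbb R$-name for a positive set of $k$-tuples. For $q\in\mathbb R$, the set
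$$X_q=\{\bar x:\exists r\leq q\ (r\Vdash\bar x\in\dot X)\}$$
is positive. Since $|\mathbb R|<\kappa$, one set $S$ of size less than $\kappa$ controls every $X_q$. Let $t_0,\dots,t_{k-1}$ be fresh for $S$ and in distinct rows, let $m\in\omega$, and let $q\in\mathbb R$. There is $\bar x\in X_q$ with $x_i\in a_{t_i}\setminus m$ for all $i<k$, and some extension of $q$ forces $\bar x\in\dot X$. By density, $S$ is forced to control $\dot X$.

\textbf{Case 2:} $\gamma=\sup_n\gamma_n$ for an increasing sequence $(\gamma_n:n\in\omega)$. Let $\dot X$ be a $\bQ_\gamma$-name for a positive set of $k$-tuples. Let $\dot X_n$ be the $\bQ_{\gamma_n}$-name for the set of all $\bar x$ that are forced into $\dot X$ by some $r\in\bQ_\gamma$ with $r\rest\gamma_n$ in the generic filter. It is forced that $\dot X\subseteq\dot X_n$, so $\dot X_n$ is forced to be positive. By the induction hypothesis, the ccc and the regularity of $\kappa$, there is $S\in V[G]$ of size less than $\kappa$ that is forced to control every $\dot X_n$.

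Take $t_0,\dots,t_{k-1}$ and $m$ as in Case 1, and let $q\in\bQ_\gamma$. Then $q\in\bQ_{\gamma_n}$ for some $n$. Since $S$ is forced to control $\dot X_n$, there are a tuple $\bar x$ with $x_i\in a_{t_i}\setminus m$ for all $i<k$, a condition $r\in\bQ_\gamma$ forcing $\bar x\in\dot X$, and a common extension of $q$ and $r\rest\gamma_n$ in $\bQ_{\gamma_n}$. So $q$ and $r$ are compatible. By density, $S$ is forced to control $\dot X$.
\end{proof}

In $V[G]$ we have $\mathfrak c\leq\kappa^+=(\kappa^+)^{<\kappa}$. Force over $V[G]$ with the standard finite support iteration of length $\kappa^+$ that runs through all ccc posets of size less than $\kappa$, and call the resulting model $W$. It satisfies $\mathsf{MA}_{<\kappa}$, and hence $\mathfrak a\geq\mathfrak p\geq\kappa$. It also satisfies $\cov(\cM)=\mathfrak c=\kappa^+$, since Cohen reals are added cofinally often. By Lemma \ref{preserve}, it satisfies $(\star)$.

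\begin{theorem}\label{mad}
In $W$, the family $\cA$ is a non-pseudocompact MAD family of size $\mathfrak a=\kappa$.
\end{theorem}

\begin{proof}
Let $Y\subseteq\omega$ be infinite. If $Y\in\cI(\cA)$, then $Y$ has infinite intersection with a member of $\cA$. Otherwise $Y$ is controlled by some $S$ with $|S|<\kappa$, and $Y\cap a_t$ is infinite for every $t$ that is fresh for $S$. So $\cA$ is MAD. By Proposition \ref{notpc} and Lemma \ref{criterion}, it is not pseudocompact.
\end{proof}

For $\kappa=\omega_1$ we may take $W$ to be the extension of $V[G]$ by $\omega_2$ Cohen reals. Adding $\omega_1$ Cohen reals forces $\diamondsuit(\non(\cM))$, which implies $\diamondsuit(\mathfrak b)$ \cite{MHD}. So $\diamondsuit(\mathfrak b)$ holds in this $W$. Thus that principle, which yields a pseudocompact MAD family of size $\omega_1$ \cite{CR}, does not make all such families pseudocompact.

\section{Models in which every MAD family of size \texorpdfstring{$\omega_1$}{omega 1} is pseudocompact}

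Under \textsf{CH}, one can choose accumulation points that anticipate all the selectors added by a small ccc poset.

\begin{lemma}[\textsf{CH}]\label{names}
Let $\bQ$ be a ccc poset of size at most $\omega_1$, and let $\mathcal E$ be an almost disjoint family that $\bQ$ forces to be MAD. For every fin-sequence $C$ there is $\cB\subseteq\mathcal E$ such that $\bQ$ forces that $\cB$ is an accumulation point of $C$.
\end{lemma}

\begin{proof}
There are at most $\omega_1$ nice names for selectors of $C$. List the pairs consisting of such a name and a condition as $((\dot f_\alpha,q_\alpha):\alpha<\omega_1)$, with each pair repeated cofinally often. We construct a $\subseteq^*$-decreasing sequence of infinite sets $I_\alpha\subseteq\omega$, starting with $I_0=\omega$ and taking pseudointersections at limits.

Given $I_\alpha$, the set $\dot f_\alpha[I_\alpha]$ is forced to be infinite. So there are $r_\alpha\leq q_\alpha$ and $b_\alpha\in\mathcal E$ with
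$$r_\alpha\Vdash|\dot f_\alpha[I_\alpha]\cap b_\alpha|=\omega.$$
It follows that $I_{\alpha+1}=I_\alpha\cap\pi_C(b_\alpha)$ is infinite.

Let $\cB=\{b_\alpha:\alpha<\omega_1\}$. For each finite $F\subseteq\cB$ we have $I_\alpha\subseteq^*J_C(F)$ for all large $\alpha$, so $\cB$ is $C$-centered. Given also a nice name $\dot f$ for a selector and a condition $q$, choose such an $\alpha$ with $(\dot f_\alpha,q_\alpha)=(\dot f,q)$. Then $r_\alpha\leq q$ forces that $\dot f[J_C(F)]\cap b_\alpha$ is infinite. Hence both conditions of Lemma \ref{criterion} are forced.
\end{proof}

\begin{theorem}\label{cohen}
Let $N$ be obtained from a model of \textsf{CH} by adding any number of Cohen reals, or by adding any number of random reals with a measure algebra. In $N$, every MAD family of size $\omega_1$ is pseudocompact.
\end{theorem}

\begin{proof}
If at most $\omega_1$ reals are added, then \textsf{CH} holds in $N$, and we apply Lemma \ref{names} there to the trivial poset.

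Otherwise, let $\mathcal E\in N$ be a MAD family of size $\omega_1$ and let $C\in N$ be a fin-sequence. Both lie in an intermediate model $M$ generated by $\omega_1$ of the coordinates. The model $M$ satisfies \textsf{CH}, and $N$ is a Cohen, respectively random, extension of $M$. Let $\bQ\in M$ be the poset that adds one Cohen, respectively random, real.

The algebra leading from $M$ to $N$ is weakly homogeneous, so every condition forces $\mathcal E$ to be MAD. As $\bQ$ embeds completely into this algebra, $\bQ$ forces the same. Apply Lemma \ref{names} in $M$ to obtain $\cB$. Every selector of $C$ in $N$ depends on countably many coordinates, and so it lies in a $\bQ$-generic extension of $M$. Therefore $\cB$ satisfies both conditions of Lemma \ref{criterion} in $N$.
\end{proof}

Both the Cohen model and the model $W$ for $\kappa=\omega_1$ are obtained by adding $\omega_2$ Cohen reals. So Theorems \ref{mad} and \ref{cohen} give the following answer to Question \ref{qsmall}.

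\begin{corollary}
The statement that every MAD family of size $\omega_1$ is pseudocompact is independent of
$$\mathsf{ZFC}\ +\ \mathfrak a=\mathfrak s=\non(\cM)=\omega_1\ +\ \cov(\cM)=\mathfrak c=\omega_2.$$
\end{corollary}

\section{Joining members in pairs, and \texorpdfstring{$p$}{p}-pseudocompactness}

We return to the model $W$. For $t=(\xi,\rho,\zeta)\in\Lambda$ let $t^*=(\rho,\xi,\zeta)$. The sets $\{t,t^*\}$ partition $\Lambda$ into pairs, so
$$\cA'=\{a_t\cup a_{t^*}:t\in\Lambda\}$$
is a MAD family of size $\kappa$ with $\cI(\cA')=\cI(\cA)$. This is part (c) of Theorem \ref{main}.

Modifying a MAD family by finite unions is an idea of Mr\'owka \cite{Mro}. Here one half of each union will be responsible for condition (i) of Lemma \ref{criterion}, and the other half for condition (ii). A similar division occurs in the recursive step of \cite{RY}. The proof of the next lemma is an argument from \cite{CR}, isolated in \cite{RY}.

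\begin{lemma}\label{sufficient}
Let $\mathcal E$ be an almost disjoint family and let $C$ be a fin-sequence. Suppose that $\cB_0\subseteq\mathcal E$ is $C$-centered, and that every $Y\in\cI^+(\mathcal E)$ has infinite intersection with some member of $\cB_0$. Then $C$ has an accumulation point in $\exp(\Psi(\mathcal E))$.
\end{lemma}

\begin{proof}
Since $\omega\in\cI^+(\mathcal E)$, the family $\cB_0$ is nonempty. Extend it to a maximal $C$-centered $\cB\subseteq\mathcal E$. Suppose that Lemma \ref{criterion}(ii) fails for some $F$ and $f$. Then $f[J_C(F)]\in\cI(\mathcal E)$, so this set is almost covered by a finite $L\subseteq\mathcal E\setminus\cB$. By the maximality of $\cB$, there is a finite $F'$ with $F\subseteq F'\subseteq\cB$ such that $J_C(F')\cap\pi_C(e)$ is finite for all $e\in L$. Now $f[J_C(F')]$ is an infinite subset of $f[J_C(F)]$ that has finite intersection with $\bigcup L$, a contradiction.
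\end{proof}

\begin{theorem}\label{pairs}
In $W$, the family $\cA'$ is pseudocompact.
\end{theorem}

\begin{proof}
Let $C$ be a fin-sequence. We show that it has an accumulation point.

\textbf{Case 1:} some $Z\in\cI(\cA)$ contains infinitely many $C_n$. The closure of $Z$ in $\Psi(\cA')$ is compact. Its hyperspace is then a compact subspace of $\exp(\Psi(\cA'))$ containing infinitely many $C_n$, and we are done.

\textbf{Case 2:} there is no such $Z$.

\textbf{Claim:} $|C_n\setminus Z|\to\infty$ for every $Z\in\cI(\cA)$.

Otherwise, let $j$ be least such that, for some $Z\in\cI(\cA)$, the set $I=\{n:|C_n\setminus Z|=j\}$ is infinite. We have $j>0$ by the case assumption. Pick a point of $C_n\setminus Z$ for each $n\in I$. As $\cA$ is MAD, some $a\in\cA$ contains infinitely many of these points. Then $Z\cup a$ contradicts the minimality of $j$, which proves the claim.

For $k\geq1$, let $X_k$ be the set of injective $k$-tuples whose entries all lie in the same $C_n$. By the claim, each $X_k$ is positive. By $(\star)$, some $S$ of size less than $\kappa$ controls all of them. Partition $\{\xi<\kappa:\Lambda_\xi\cap S=\emptyset\}$ into sets $R_\rho$, for $\rho<\kappa$, each of size $\kappa$. For each $\rho<\kappa$ and $\xi\in R_\rho\setminus\{\rho\}$, choose $\zeta_\xi$ such that $(\xi,\rho,\zeta_\xi)$ is fresh for $S$. Put
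$$T=\{(\xi,\rho,\zeta_\xi):\rho<\kappa,\ \xi\in R_\rho\setminus\{\rho\}\},\qquad\cB_0=\{a_t\cup a_{t^*}:t\in T\}.$$
We verify the hypotheses of Lemma \ref{sufficient}.

\textbf{$\cB_0$ is $C$-centered.} Distinct $t_0,\dots,t_{k-1}\in T$ are fresh for $S$ and lie in distinct rows. Since $S$ controls $X_k$, infinitely many $C_n$ meet all of $a_{t_0},\dots,a_{t_{k-1}}$.

\textbf{Every $Y\in\cI^+(\cA')$ has infinite intersection with a member of $\cB_0$.} By $(\star)$, the set $Y$ is controlled by some $S'$ of size less than $\kappa$. Choose $\rho$ with $\Lambda_\rho\cap S'=\emptyset$. The row $\Lambda_\rho$ contains $\kappa$ many indices of the form $t^*$ with $t\in T$, namely $(\rho,\xi,\zeta_\xi)$ for $\xi\in R_\rho\setminus\{\rho\}$. One of these indices $t^*$ is fresh for $S'$, and then $Y\cap a_{t^*}$ is infinite.
\end{proof}

In contrast, the existence of $p$-limits depends only on the ideal. Let $\mathcal E$ be almost disjoint and let $g:\omega\to\omega$. The space $\Psi(\mathcal E)$ is locally compact, and the subsets of $\omega$ covered by its compact sets are exactly the members of $\cI(\mathcal E)$. Hence
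\begin{equation}\tag{$\dagger$}
g\text{ has a $p$-limit in }\Psi(\mathcal E)\iff g^{-1}[Z]\in p\text{ for some }Z\in\cI(\mathcal E).
\end{equation}
Since $\omega$ is a dense set of isolated points, both $p$-pseudocompactness and $(\kappa,\omega^*)$-pseudocompactness can be tested on sequences of integers. By $(\dagger)$, each of them holds for $\Psi(\cA)$ if and only if it holds for $\Psi(\cA')$.

\begin{proposition}\label{plimits}
In $W$, the spaces $\Psi(\cA)$ and $\Psi(\cA')$ are $(\kappa,\omega^*)$-pseudocompact, and neither is $p$-pseudocompact for any $p\in\omega^*$.
\end{proposition}

\begin{proof}
It suffices to consider $\Psi(\cA)$. If it were $p$-pseudocompact, then Ginsburg's theorem would make $\cA$ pseudocompact, contrary to Theorem \ref{mad}.

Now let $g_\alpha:\omega\to\omega$ be given for $\alpha<\kappa$. We recursively choose $Z_\alpha\in\cI(\cA)$ so that all finite intersections of the sets $g_\alpha^{-1}[Z_\alpha]$ are infinite. At stage $\alpha$, let $\mathcal J$ be the family of finite intersections of the sets $g_\beta^{-1}[Z_\beta]$ for $\beta<\alpha$, including $\omega$ itself. Then $|\mathcal J|<\kappa$.

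If $g_\alpha[J]\in\cI(\cA)$ for some $J\in\mathcal J$, let $Z_\alpha=g_\alpha[J]$. Otherwise $(\star)$ gives a set $S$ of size less than $\kappa$ that controls $g_\alpha[J]$ for all $J\in\mathcal J$. In that case let $Z_\alpha=a_t$, where $t$ is fresh for $S$. Either way, $g_\alpha^{-1}[Z_\alpha]$ has infinite intersection with every member of $\mathcal J$.

Take $p\in\omega^*$ containing all the sets $g_\alpha^{-1}[Z_\alpha]$. By $(\dagger)$, every $g_\alpha$ has a $p$-limit.
\end{proof}

Theorems \ref{mad} and \ref{pairs} and Proposition \ref{plimits} complete the proof of Theorem \ref{main}.

\begin{corollary}
Question \ref{qp} is undecidable in \textsf{ZFC}. For every regular uncountable $\kappa$, the cardinal in Question \ref{qk} is consistently equal to $\mathfrak c=\kappa^+$.
\end{corollary}

\begin{proof}
Under \textsf{CH} the Baire number of $\omega^*$ exceeds $\mathfrak c$, so the space of every MAD family is $p$-pseudocompact for some $p$ \cite[Section 4]{CR}. In $W$, the family $\cA'$ gives a negative answer to Question \ref{qp}. Also in $W$, the family $\cA$ shows that the cardinal in Question \ref{qk} exceeds $\kappa$, and it is at most $\mathfrak c=\kappa^+$ by \cite{CR}.
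\end{proof}

The family $\cA$ can be repaired without changing its ideal or its size. We do not know how general this is.

\begin{question}
Does every MAD family of size $\omega_1$ generate the same ideal as some pseudocompact MAD family?
\end{question}

\begin{question}
Is it consistent that $\mathfrak a<\mathfrak c$ and no MAD family of size $\mathfrak a$ is pseudocompact?
\end{question}

\end{document}
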